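\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Bb}{\mathbf B}
\newcommand{\ab}{\mathbf a}
\newcommand{\cb}{\mathbf c}
\newcommand{\mb}{\mathbf m}
\newcommand{\Mb}{\mathbf M}
\newcommand{\sg}{\boldsymbol\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

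\title[Current of surface and bulk states]{The quantum current of surface and bulk states for 3D magnetic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the semi-classical limit of the current carried by the Fermi sea of a three-dimensional Schr\"odinger or Pauli operator with a variable magnetic field, with the Neumann condition on a Lipschitz boundary. When only surface states are occupied, the limit is, under a non-degeneracy condition, the curl of a surface magnetization. When the bulk is occupied, it is the curl of the Landau magnetization, including the component parallel to the field, up to a persistent current supported on the closed field lines. This extra current vanishes if the closed field lines have measure zero. An example shows that it can otherwise prevent convergence.
\end{abstract}
\maketitle

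\section{Introduction and main results}

\subsection{Introduction}
The sum of the negative eigenvalues of a magnetic Schr\"odinger operator is the energy of a gas of independent fermions at zero temperature. Its derivative with respect to the vector potential is the current in the gas. The asymptotics of the energy are known in the bulk, by the work of Lieb, Solovej and Yngvason \cite{LSY} and its sequels \cite{ES,Sob}. For states bound to a Neumann boundary they are due to Fournais and Kachmar \cite{FK} in two dimensions and to Nasrallah \cite{Na} in three. The computation of the current is one of the motivations given in \cite{Na}.

The asymptotics of the energy cannot simply be differentiated. The energy is not concave in the vector potential. When $\Ab$ is replaced by $\Ab+t\ab$, the coefficient of $t^2$ in the operator has an expectation which exceeds the energy by a factor $h^{-1}$. Moreover, the current is the result of a cancellation between much larger cyclotron currents.

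In this paper we compute the current for general variable fields, both for surface states and in the bulk. For surface states, formal differentiation gives the right answer. In the bulk it does so when few field lines are closed, and it can fail otherwise. Closed field lines thus play the role that periodic geodesics play in the two-term Weyl law of Duistermaat and Guillemin \cite{DG}.

\subsection{Earlier results}\label{sec:setting}
We work under the following assumptions, in which $\Lambda\in\R$ and the integer $q\ge1$ are fixed.
\begin{itemize}
\item $\Omega$ is an interior or exterior domain in $\R^3$ with compact Lipschitz boundary, or $\Omega=\R^3$. The interior normal is $\nu$ and the surface measure is $d\sigma$.
\item $\Ab\in C^\infty(\R^3;\R^3)$. The field $\Bb=\curl\Ab$ and its first derivatives are bounded in $\Omega$, and $b=\inf_\Omega|\Bb|>0$.
\item $V$ is a bounded continuous function on $\overline\Omega$ whose values are Hermitian $q\times q$ matrices. The eigenvalues $\mu_1(x),\dots,\mu_q(x)$ of $\Lambda-V(x)$ satisfy $\mu_i(x)\le|\Bb(x)|-c$ outside a bounded set, for some $c>0$.
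\end{itemize}
Matrix potentials are allowed in order to include spin. We consider the operator
\[
\mathcal P_h=(-ih\nabla+\Ab)^2+hV\qquad\text{in }L^2(\Omega;\C^q)
\]
with the Neumann condition. Its form domain is $\{u\in L^2:(-ih\nabla+\Ab)u\in L^2\}$. For small $h$ the projection $\Pi_h=\one_{(-\infty,\Lambda h)}(\mathcal P_h)$ has finite rank (Lemma~\ref{lem:apriori}). Let $\varphi_1,\varphi_2,\dots$ be an orthonormal basis of its range made of eigenfunctions. The \emph{current} is the distribution
\begin{equation}\label{eq:J}
J_h(\ab)=2\re\sum_l\big\langle\varphi_l,\ab\cdot(-ih\nabla+\Ab)\varphi_l\big\rangle,\qquad\ab\in C_c^\infty(\R^3;\R^3).
\end{equation}
Scalar products are antilinear in the first entry. The test field $\ab$ need not vanish on $\partial\Omega$.

Two functions of a constant field $B\in\R^3\setminus\{0\}$ and a chemical potential $\mu\in\R$ describe the energy. The first is the Landau pressure
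\[
p(B,\mu)=\frac{|B|}{3\pi^2}\sum_{j\ge0}\big(\mu-(2j+1)|B|\big)_+^{3/2}.
\]
It contributes only on the compact set
\[
K=\big\{x\in\overline\Omega:\max_i\mu_i(x)\ge|\Bb(x)|\big\}.
\]
The second involves the Neumann operator
\[
\mathcal L(\theta)=-\partial_s^2-\partial_t^2+(t\cos\theta-s\sin\theta)^2\quad\text{in }L^2(\R\times\R_+),\qquad0<\theta\le\pi/2 .
\]
Its essential spectrum is $[1,\infty)$, and $\inf\operatorname{Spec}\mathcal L(\theta)$ tends to $\inf\operatorname{Spec}\mathcal L(\pi/2)=1$ as $\theta\to\pi/2$; see \cite{FH}. Let $\zeta_j(\theta)$ be its eigenvalues below $1$, repeated according to multiplicity. The corresponding eigenfunctions decay exponentially \cite{BDPR}. For a unit vector $\nu$ with $B\cdot\nu\ne0$, and for $\mu<|B|$, put
\[
e(\nu,B,\mu)=\frac{|B\cdot\nu|}{2\pi}\sum_j\big(\mu-|B|\zeta_j(\theta)\big)_+,\qquad\sin\theta=\frac{|B\cdot\nu|}{|B|}.
\]

\begin{thm}[Nasrallah \cite{Na}]
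The function $e$ extends continuously to $B\cdot\nu=0$. If $\partial\Omega$ is smooth, $q=1$, $V=0$ and $0\le\Lambda<b$, then
\[
\lim_{h\to0}\Tr(\mathcal P_h-\Lambda h)_-=\int_{\partial\Omega}e(\nu(x),\Bb(x),\Lambda)\,d\sigma(x).
\]
\end{thm}

The semi-classical study of the current was begun by Fournais \cite{F1}. For the Pauli operator with a strong \emph{constant} field in $\R^3$, he showed that the current is given by the derivative of the pressure \cite{F2,F3}. His results also cover fields that are stronger than ours. His main tool is a commutator identity, which expresses $J_h(\Bb\times X)$, for a vector field $X$, through quantities that energy estimates can reach. This identity only sees test fields perpendicular to $\Bb$, and the parallel component needs a separate argument; see the discussion in \cite[Section~5.1]{F4}. Negra \cite{Ne} has applied the commutator method to variable fields. Boundary currents have been studied for constant fields at positive temperature; see \cite{MMP,Ku,CMT}. As far as we know, neither the current of surface states in three dimensions nor the parallel current in a general variable field has been determined before.

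\subsection{Main results}
We call $(\nu,B,\mu)$ \emph{regular} if $B\cdot\nu\ne0$, $\mu<|B|$, and $\mu/|B|$ is not an eigenvalue of $\mathcal L(\theta)$. The function $e$ is smooth near a regular triple (Section~\ref{sec:model}). We define the surface and bulk magnetizations by
\[
\mb(x)=\sum_{i=1}^q(\nabla_Be)(\nu(x),\Bb(x),\mu_i(x)),\qquad
\Mb(x)=\sum_{i=1}^q(\nabla_Bp)(\Bb(x),\mu_i(x)).
\]

\begin{thm}[Surface states]\label{thm:surface}
Suppose that $K=\emptyset$ and that
\begin{equation}\label{eq:reg}
(\nu(x),\Bb(x),\mu_i(x))\ \text{is regular for all $i$ and for $\sigma$-almost every }x\in\partial\Omega.
\end{equation}
Then $\mb\in L^1(\partial\Omega)$ and, for every $\ab\in C_c^\infty(\R^3;\R^3)$,
\[
\lim_{h\to0}J_h(\ab)=-\int_{\partial\Omega}\mb\cdot\curl\ab\;d\sigma .
\]
\end{thm}

\begin{rem}
The condition on eigenvalues in \eqref{eq:reg} is the one under which the number of surface states is computed in \cite{Na}. Suppose that $\Bb$ is constant, $V=0$, and $\partial\Omega$ is $C^2$ with almost everywhere non-zero Gauss curvature. Then \eqref{eq:reg} holds for every $\Lambda<b$. Indeed, each $\zeta_j$ is strictly increasing by \eqref{eq:fixed} below, so the Gauss map sends the exceptional set into a countable union of circles.
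\end{rem}

On a polyhedron, Theorem~\ref{thm:surface} yields quantized currents along the edges. In the next statement we indicate the dependence on $\Lambda$.

\begin{cor}\label{cor:edge}
Let $\Omega$ be a Lipschitz polyhedron, $q=1$ and $V=0$, and let $\Bb$ be constant and tangent to no face. Let $\Lambda_1<\Lambda_2<b$, and suppose that $[\Lambda_1,\Lambda_2]$ contains none of the levels $b\,\zeta_j(\theta_F)$ of the faces $F$. Put $N_F=\#\{j:b\,\zeta_j(\theta_F)<\Lambda_1\}$. Then
\[
\lim_{h\to0}\big(J_h^{\Lambda_2}(\ab)-J_h^{\Lambda_1}(\ab)\big)=-\frac{\Lambda_2-\Lambda_1}{2\pi}\sum_FN_F\oint_{\partial F}\ab\cdot dx,
\]
where each face is oriented so that the flux of $\Bb$ through it is positive.
\end{cor}

We turn to the bulk. Let $\Gamma$ be the union of the closed field lines of $\Bb$ that are contained in $K$.

\begin{thm}[Bulk states]\label{thm:bulk}
The family $h^{1/2}J_h$ is bounded in $H^{-1}_{\rm loc}(\R^3)$ as $h\to0$. Each of its weak limit points has the form
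\[
\ab\longmapsto-\int_\Omega\Mb\cdot\curl\ab\,dx+\int_\Gamma\psi\,\Bb\cdot\ab\,dx,
\]
where $\psi\in L^\infty(\R^3)$ vanishes almost everywhere outside $\Gamma$ and $\Bb\cdot\nabla\psi=0$. In particular, if $\Gamma$ has Lebesgue measure zero, then
\begin{equation}\label{eq:bulk}
\lim_{h\to0}h^{1/2}J_h(\ab)=-\int_\Omega\Mb\cdot\curl\ab\,dx\qquad\text{for every }\ab\in C_c^\infty(\R^3;\R^3).
\end{equation}
\end{thm}

\begin{rem}
The potential is only continuous, and $\Lambda$ may be a critical value of it. The set $\Gamma$ is empty if some Cartesian component of $\Bb$ is positive on $K$. It has measure zero if the field lines wind on nested tori with non-zero shear.

The limit $-\curl(\one_\Omega\Mb)$ contains the boundary current $\Mb\times\nu\,d\sigma$. Since $\Mb=\kappa\Bb$ with a scalar function $\kappa$, we have $\Bb\cdot\curl\Mb=\kappa\,\Bb\cdot\curl\Bb$. The parallel current is therefore of leading order when the field is twisted.
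\end{rem}

For $q=2$ and $V=W+\sg\cdot\Bb$, with $W$ scalar and $\sg$ the Pauli matrices, $\mathcal P_h$ is the Pauli operator $(\sg\cdot(-ih\nabla+\Ab))^2+hW$. In the notation of \cite{LSY,F3}, the operator $h^{-1}\mathcal P_h$ has Planck constant $h^{1/2}$ and field strength $h^{-1/2}$. Its pressure is
\[
p^{\rm P}(B,\mu)=p(B,\mu+|B|)+p(B,\mu-|B|),
\]
and its current includes a spin term.

\begin{cor}\label{cor:pauli}
For the Pauli operator, suppose that the closed field lines contained in $\{x\in\overline\Omega:W(x)\le\Lambda\}$ form a set of measure zero. Then
\[
\lim_{h\to0}h^{1/2}\Big(J_h(\ab)+h\Tr(\Pi_h\,\sg\cdot\curl\ab)\Big)=-\int_\Omega(\nabla_Bp^{\rm P})(\Bb,\Lambda-W)\cdot\curl\ab\,dx .
\]
\end{cor}

The hypothesis on $\Gamma$ cannot be removed from \eqref{eq:bulk}. Let $(r,\phi,x_3)$ be cylindrical coordinates.

\begin{thm}[Persistent current]\label{thm:example}
Let $\Omega=\{(r-2)^2+x_3^2<1\}$, $q=1$ and $\Lambda=1$. On $\overline\Omega$, let
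\[
\Ab=-r\,e_3+\tfrac14\nabla\phi,\qquad V=-r^{-2},\qquad\ab=(-x_2,x_1,0).
\]
Then $\Mb\cdot\curl\ab=0$ in $\Omega$. For $h=\ell^{-2}$ with $\ell\in\mathbb N$, we have $J_h(\ab)=0$ if $\ell$ is even, whereas $h^{1/2}J_h(\ab)\to-1/2$ as $\ell\to\infty$ through odd values.
\end{thm}

\subsection{Perspectives}
Our results leave the following questions open.
\begin{enumerate}
\item What is the surface current when \eqref{eq:reg} fails, for instance on a cylinder parallel to the field?
\item In Theorem~\ref{thm:example} the action $\oint(\Lambda-V-|\Bb|)^{1/2}ds$ is the same on all field lines. Is $\psi=0$ whenever the actions of all Landau levels are almost nowhere stationary?
\item Does Corollary~\ref{cor:pauli} hold for the stronger fields considered in \cite{F3}?
\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{sec:sum} contains a sum rule which writes the current, plus a term that depends only on the density, as a sum of squares. Such a sum is lower semicontinuous under blow-up. We evaluate it for the model operators in Section~\ref{sec:model} and carry out the blow-up in Section~\ref{sec:blow}. The weight that can be lost in the limit is the Drude weight of the model. It vanishes for surface states, and this gives Theorem~\ref{thm:surface} in Section~\ref{sec:surface}. In the bulk it involves only derivatives along the field, and Theorem~\ref{thm:bulk} follows in Section~\ref{sec:bulk} by an argument with long flow boxes. Theorem~\ref{thm:example} is proved in Section~\ref{sec:example}.

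\section{The sum rule}\label{sec:sum}
Throughout, we write
\[
\ve=h^{1/2},\qquad H=H_h=h^{-1}\mathcal P_h-\Lambda,\qquad\varrho_h(x)=\sum_l\varphi_l(x)\varphi_l(x)^*,\qquad\rho_h=\tr\varrho_h .
\]
The quadratic form of $H$ is $H[\cdot]$, its positive and negative parts are $H_\pm\ge0$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

\begin{lem}\label{lem:sum}
We have $J_h(\nabla v)=0$ for real $v\in C_c^\infty(\R^3)$. For $w\in C_c^\infty(\R^3;\C)$,
\begin{equation}\label{eq:sum}
G_h(w):=h\int_\Omega\rho_h|\nabla w|^2\,dx+J_h(\im\bar w\nabla w)=\|H_+^{1/2}w\,\Pi_h\|_2^2+\|(1-\Pi_h)\,\bar w\,H_-^{1/2}\|_2^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $H\varphi=E\varphi$. Testing this equation with $v\varphi$ and taking the imaginary part gives the first assertion. Testing it with $|w|^2\varphi$ and taking the real part gives, for any bounded Lipschitz function $w$,
\begin{equation}\label{eq:ims}
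H[w\varphi]-E\|w\varphi\|^2=h\int_\Omega|\nabla w|^2|\varphi|^2\,dx+2\re\big\langle\varphi,(\im\bar w\nabla w)\cdot(-ih\nabla+\Ab)\varphi\big\rangle .
\end{equation}
We sum over the $\varphi_l$, whose eigenvalues $E_l$ are negative. The right side becomes $G_h(w)$. On the left side we have
\begin{align*}
\sum_lH[w\varphi_l]&=\|H_+^{1/2}w\,\Pi_h\|_2^2-\|H_-^{1/2}w\,\Pi_h\|_2^2,\\
\sum_l|E_l|\,\|\bar w\varphi_l\|^2&=\|(1-\Pi_h)\bar wH_-^{1/2}\|_2^2+\|\Pi_h\bar wH_-^{1/2}\|_2^2 .
\end{align*}
The last terms of these two lines cancel, since the operators in them are adjoint to each other.
\end{proof}

For real $w$, \eqref{eq:sum} is the Thomas--Reiche--Kuhn sum rule. The part that is odd under $w\mapsto\bar w$ is a finite-volume form of the formula for the orbital magnetization in \cite{CTVR,SV}. For crystals, Resta \cite{Re} observed that the Drude weight and the magnetization come from the real and imaginary parts of one tensor. Bounding a current by the positivity of such an expression goes back to Bloch; see \cite{Bo}.

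\begin{lem}\label{lem:apriori}
For small $h$, the projection $\Pi_h$ has finite rank and $\rho_h\le C\ve^{-3}$. If $K=\emptyset$, there is $\kappa>0$ such that, for all $T\ge0$,
\begin{equation}\label{eq:tight}
\int_{\{\dist(x,\partial\Omega)\ge T\ve\}}\rho_h\,dx\le C\ve^{-2}e^{-2\kappa T}.
\end{equation}
\end{lem}

\begin{proof}
Let $P=\frac12(1-\sg\cdot\Bb/|\Bb|)$. For scalar $u\in C_c^\infty(\Omega)$, expand $\|\sg\cdot(-ih\nabla+\Ab)(uP)\|^2\ge0$ and use $\tr(P\nabla P)=0$. The result is the standard bound
\[
\|(-ih\nabla+\Ab)u\|^2\ge\int_\Omega(h|\Bb|-Ch^2)|u|^2\,dx .
\]
Hence, for small $h$, we have $H[u]\ge\frac c2\|u\|^2$ whenever $u$ vanishes on $\partial\Omega$ and is supported where $\max_i\mu_i\le|\Bb|-c$. By Persson's lemma the essential spectrum of $H$ lies in $[c/2,\infty)$, so $\Pi_h$ has finite rank.

The diamagnetic inequality for the Neumann condition \cite{HS} and Trotter's formula give $|e^{-H/2}u|\le Ce^{h\Delta_N/2}|u|$, where $\Delta_N$ is the Neumann Laplacian. Since $\Omega$ has the extension property, $\|e^{t\Delta_N}\|_{L^2\to L^\infty}\le Ct^{-3/4}$ for $t\le1$; see \cite[Section~2.4]{Da}. Thus $\|\Pi_h\|_{L^2\to L^\infty}\le C\ve^{-3/2}$, which is the bound on $\rho_h$.

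If $K=\emptyset$, we may decrease $c$ so that $\max_i\mu_i\le|\Bb|-c$ everywhere. Put $\kappa=\sqrt c/2$ and $w=\sinh(\kappa\min(T,\dist(x,\partial\Omega)/\ve))$. By \eqref{eq:ims},
\[
\frac c2\int w^2\rho_h\le\ve^2\int|\nabla w|^2\rho_h\le\frac c4\int(1+w^2)\rho_h .
\]
The left side of \eqref{eq:tight} is therefore at most $\sinh^{-2}(\kappa T)\int\rho_h$. Taking $\sinh^2(\kappa T)=2$ and using $\rho_h\le C\ve^{-3}$ in the remaining layer, we get $\int\rho_h\le C\ve^{-2}$. These two bounds imply \eqref{eq:tight}.
\end{proof}

We shall truncate the operators in \eqref{eq:sum} away from the Fermi level. Choose $\chi_k\in C_c^\infty(\R\setminus\{0\})$ with $0\le\chi_k\uparrow1$ on $\R\setminus\{0\}$. Put $f_k=\chi_k\one_{(-\infty,0)}$ and $g_k=\chi_k\one_{(0,\infty)}$, and define
\[
X_k(H,w)=|H|^{1/2}g_k(H)\,[w,f_k(H)],\qquad Y_k(H,w)=g_k(H)\,[\bar w,|H|^{1/2}f_k(H)].
\]
Since $g_kf_k=0$, these are the two operators on the right of \eqref{eq:sum}, multiplied on both sides by $\chi_k(H)$. Consequently
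\begin{equation}\label{eq:trunc}
G_h(w)\ge\|X_k(H_h,w)\|_2^2+\|Y_k(H_h,w)\|_2^2 .
\end{equation}

Adding a constant to $w$ does not change $X_k$ and $Y_k$, and they are controlled by $\nabla w$ alone. To see this, let $S=(-i\nabla+A)^2+U$ be a Neumann operator on any open set, with $U$ bounded. Let $R=(S+\lambda)^{-1}$ with $\lambda\ge1+\|U\|_\infty$. Then
\[
[R,w]=iR\big((-i\nabla+A)\cdot\nabla w+\nabla w\cdot(-i\nabla+A)\big)R
\]
has norm at most $2\|\nabla w\|_\infty$. For $F\in C_c^\infty(\R)$ we can write $F(S)=\widetilde F(R)$ with $\widetilde F\in C_c^\infty(\R)$. Fourier inversion and $\|[e^{isR},w]\|\le|s|\,\|[R,w]\|$ give
\begin{equation}\label{eq:comm}
\|[F(S),w]\|\le C_{F,\lambda}\|\nabla w\|_\infty .
\end{equation}
By truncation, this extends to unbounded Lipschitz functions $w$.

\section{Model operators}\label{sec:model}
Let $D$ be either $\R^3$ or the half-space $\{z\cdot\nu>0\}$. Let $H_0=(-i\nabla+A_0)^2-\mu$ be the scalar Neumann operator on $D$ with constant field $B=\curl A_0\ne0$. For an operator $T$ which commutes with the magnetic translations preserving $D$, the measure $Z\mapsto\|T\one_Z\|_2^2$ is invariant under these translations. We denote by $\tn T^2$ its mass per unit volume if $D=\R^3$, and its mass per unit area of $\partial D$ otherwise.

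We first check that $e$ is smooth near a regular triple. This is clear if $\theta=\pi/2$, since $e$ then vanishes nearby. For $\theta<\pi/2$, use the variables $u=t\cos\theta-s\sin\theta$ and $v=(t\sin\theta+s\cos\theta)\tan\theta$. They turn the form of $\mathcal L(\theta)$ into
\begin{equation}\label{eq:fixed}
\int_{\{u+v>0\}}\big(|\partial_u\varphi|^2+\tan^2\theta\,|\partial_v\varphi|^2+u^2|\varphi|^2\big)\,du\,dv .
\end{equation}
This is an analytic family of forms with a fixed domain. The sum of an isolated group of eigenvalues is therefore analytic in $\theta$.

\begin{pro}\label{pro:model}
Let $w(z)=\cb\cdot z$, where $\cb=\alpha+i\alpha'$ with $\alpha,\alpha'\in\R^3$. Put
\[
G_0(\cb)=\lim_{k\to\infty}\big(\tn{X_k(H_0,w)}^2+\tn{Y_k(H_0,w)}^2\big).
\]
\begin{enumerate}
\item[(a)] If $D$ is a half-space and $(\nu,B,\mu)$ is regular, then $\tn{\one_{(-\infty,0)}(H_0)}^2=\partial_\mu e$ and
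\[
G_0(\cb)=|\cb|^2\,\partial_\mu e-2(\alpha\times\alpha')\cdot\nabla_Be .
\]
In particular $|\nabla_Be|\le\partial_\mu e$.
\item[(b)] If $D=\R^3$, then $\tn{\one_{(-\infty,0)}(H_0)}^2=\partial_\mu p$ and
\[
G_0(\cb)=\Big(|\cb|^2-\frac{|B\cdot\cb|^2}{|B|^2}\Big)\partial_\mu p-2(\alpha\times\alpha')\cdot\nabla_Bp .
\]
\end{enumerate}
In both cases, $0$ is not an eigenvalue of $H_0$.
\end{pro}

\begin{proof}[Proof of (a)]
\emph{Step 1: fibration.} After a rotation and a gauge transformation we have $\nu=e_3$, $B=(\beta_1,\beta_2,\beta_3)$ with $\beta_3\ne0$, and $A_0=(\beta_2z_3-\beta_3z_2,-\beta_1z_3,0)$. Let $\xi$ be the Fourier variable dual to $z_1$. Put $s=z_2-\xi/\beta_3$ and $t=z_3$, and write $D_s=-i\partial_s$, $D_t=-i\partial_t$. Then $H_0$ becomes $1\otimes\mathcal K_B$ on $L^2(\R_\xi)\otimes L^2(\R\times\R_+)$, where
\[
\mathcal K_B=\pi_1^2+\pi_2^2+D_t^2-\mu,\qquad\pi_1=\beta_2t-\beta_3s,\qquad\pi_2=D_s-\beta_1t .
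\]
By Plancherel's theorem, an operator $T'$ on the second factor satisfies
\begin{equation}\label{eq:area}
\tn{1\otimes T'}^2=\frac{|\beta_3|}{2\pi}\|T'\|_2^2 .
\end{equation}
If $\beta_1=0$, then $\mathcal K_B$ is unitarily equivalent to $|B|\mathcal L(\theta)-\mu$ by scaling. Apply \eqref{eq:area} to spectral projections and use the invariance of $\tn\cdot$ under rotations about $e_3$. This shows that, for every $\beta_1$, the spectrum of $\mathcal K_B$ below $|B|-\mu$ consists of the eigenvalues $|B|\zeta_j(\theta)-\mu$.

We may rotate so that $\beta_1=0$ at the field under consideration. Let $E_1,\dots,E_N$ be the negative eigenvalues of $\mathcal K=\mathcal K_B$, with orthonormal eigenfunctions $u_1,\dots,u_N$. These functions decay exponentially. We have
\begin{equation}\label{eq:e}
e=-\frac{|\beta_3|}{2\pi}\sum_lE_l,\qquad\partial_\mu e=\frac{|\beta_3|}{2\pi}N=\tn{\one_{(-\infty,0)}(H_0)}^2 .
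\end{equation}

Multiplication by $z$ becomes the operator $(i\partial_\xi,\xi/\beta_3,0)+(r_1,r_2,r_3)$, where
\[
r_1=D_s/\beta_3,\qquad r_2=s,\qquad r_3=t .
\]
The first part acts on the first factor and commutes with functions of $H_0$. So $w$ may be replaced by $\omega=\sum_jc_jr_j$ in $X_k$ and $Y_k$. With $P=\one_{(-\infty,0)}(\mathcal K)$, monotone convergence gives
\[
G_0(\cb)=\frac{|\beta_3|}{2\pi}\Big(\|\mathcal K_+^{1/2}\omega P\|_2^2+\|(1-P)\,\omega^*\mathcal K_-^{1/2}\|_2^2\Big).
\]
We now repeat the computation of Lemma~\ref{lem:sum}. An extra term appears because $\omega$ is not normal:
\begin{equation}\label{eq:fibre}
G_0(\cb)=\frac{|\beta_3|}{2\pi}\sum_l\Big((\mathcal K-E_l)[\omega u_l]+|E_l|\big(\|\omega^*u_l\|^2-\|\omega u_l\|^2\big)\Big).
\end{equation}
That $\omega u_l$ lies in the form domain is checked in the next step.

\emph{Step 2: the two terms in \eqref{eq:fibre}.} Since $[r_1,r_2]=-i/\beta_3$ and $\bar\cb\times\cb=2i\,\alpha\times\alpha'$, we have
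\begin{equation}\label{eq:second}
\|\omega^*u_l\|^2-\|\omega u_l\|^2=-2(\alpha\times\alpha')_3/\beta_3 .
\end{equation}
For $j=1,2$, the function $r_ju_l$ is in the domain of $\mathcal K$, and
\[
(\mathcal K-E_l)r_ju_l=-2i\pi_ju_l .
\]
For $j=2$ this is immediate from the decay of $u_l$. For $j=1$ it follows by taking difference quotients in $s$, which converge in the graph norm. The function $r_3u_l$ is in the form domain.

Let $T_{ij}=(\mathcal K-E_l)[r_iu_l,r_ju_l]$, a Hermitian matrix. The analogue of \eqref{eq:ims} gives $T_{33}=1$. For $j=1,2$ we have $T_{ij}=-2i\langle r_iu_l,\pi_ju_l\rangle$, whose real part is $\delta_{ij}$ because $[r_i,\pi_j]=i\delta_{ij}$. Writing $\langle\cdot\rangle$ for the expectation in $u_l$, we also find
\[
(\im T_{32},\im T_{13},\im T_{21})=\big(-2\langle t\pi_2\rangle,\ 2\langle t\pi_1\rangle,\ -2\langle s\pi_1\rangle\big)=:\gamma_l .
\]
It follows that
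\begin{equation}\label{eq:first}
(\mathcal K-E_l)[\omega u_l]=\sum_{i,j}\bar c_ic_jT_{ij}=|\cb|^2+2(\alpha\times\alpha')\cdot\gamma_l .
\end{equation}

\emph{Step 3: identification.} The vector $\gamma_l$ is the gradient of $B'\mapsto\mathcal K_{B'}[u_l]$ at $B'=B$. By the variational principle, $\sum_lE_l(B')\le\sum_l\mathcal K_{B'}[u_l]$, with equality at $B'=B$. Both sides are smooth near $B$, so $\sum_l\gamma_l=\nabla_B\sum_lE_l$. Therefore \eqref{eq:e} gives
\[
\nabla_Be=-\frac{|\beta_3|}{2\pi}\sum_l\Big(\gamma_l+\frac{E_l}{\beta_3}e_3\Big).
\]
Inserting \eqref{eq:second} and \eqref{eq:first} into \eqref{eq:fibre} proves the formula for $G_0$. The bound on $\nabla_Be$ follows from $G_0\ge0$.
\end{proof}

\begin{proof}[Proof of (b)]
Take $B=\beta e_3$ with $\beta>0$, and use the same representation, now with $t\in\R$. A Fourier transform in $t$ decomposes $\mathcal K_B$ into the operators
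\[
\mathcal K(\eta)=D_s^2+\beta^2s^2+\eta^2-\mu,\qquad\text{with eigenvalues }E_j(\eta)=(2j+1)\beta+\eta^2-\mu .
\]
In particular $H_0$ has no eigenvalues. Formula \eqref{eq:area} becomes $\tn T^2=\frac\beta{4\pi^2}\int\|T'(\eta)\|_2^2\,d\eta$.

The coordinate $z_3$ does not contribute to $X_k$ or $Y_k$. Indeed $[z_3,F(H_0)]=2iD_tF'(H_0)$, and $g_kF'=0$ if $F$ is supported in $(-\infty,0)$. For the other two coordinates, \eqref{eq:fibre}, \eqref{eq:second} and \eqref{eq:first} apply in almost every fibre, with $(\gamma_j)_3=2\beta\langle s^2\rangle=2j+1$. We obtain
\[
G_0(\cb)=\frac\beta{4\pi^2}\sum_j\int_{\{E_j(\eta)<0\}}\Big(|c_1|^2+|c_2|^2+2(\alpha\times\alpha')_3\Big(2j+1+\frac{E_j(\eta)}\beta\Big)\Big)d\eta .
\]
Both assertions follow by differentiating $p=\frac\beta{4\pi^2}\sum_j\int(-E_j(\eta))_+\,d\eta$ in $\mu$ and in $\beta$.
\end{proof}

\section{Blow-up at a point}\label{sec:blow}
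Let $y$ be a point of $\Omega$, or a point of $\partial\Omega$ at which the boundary is differentiable and all the triples $(\nu(y),\Bb(y),\mu_i(y))$ are regular. The substitution $x=y+\ve z$ and a gauge transformation turn $H_h$ into the Neumann operator
\[
H^y_\ve=(-i\nabla+A_\ve)^2+V(y+\ve z)-\Lambda,\qquad A_\ve(z)=\frac{\Ab(y+\ve z)-\Ab(y)}\ve,
\]
on $D_\ve=(\Omega-y)/\ve$. Let $D$ be $\R^3$ or the tangent half-space at $y$, as the case may be. Then $\one_{D_\ve}\to\one_D$ almost everywhere, and each compact subset of $D$ lies in $D_\ve$ for small $\ve$. Moreover, $A_\ve$ converges locally uniformly to a linear potential $A_0$ with field $\Bb(y)$.

Let $H_0^y=(-i\nabla+A_0)^2+V(y)-\Lambda$ on $D$. This is a direct sum of $q$ model operators with chemical potentials $\mu_i(y)$. Functions of these operators are regarded as operators on $L^2(\R^3;\C^q)$, equal to zero outside $D_\ve$ and $D$ respectively. Let $\varrho_0^y$ be the matrix density of $\one_{(-\infty,0)}(H_0^y)$. For $w\in C_c^\infty(\R^3;\C)$, put
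\[
w_\ve(z)=\frac{w(y+\ve z)-w(y)}\ve,\qquad w_0(z)=\nabla w(y)\cdot z .
\]

\begin{lem}\label{lem:blow}
The following statements hold as $\ve\to0$.
\begin{enumerate}
\item[(a)] $\ve^3\varrho_h(y+\ve\,\cdot)\to\varrho_0^y$ in the weak-$*$ topology of $L^\infty(\R^3)$.
\item[(b)] For every $k$ and every bounded measurable set $Z$,
\[
\liminf\ve^{-2}\|X_k(H_h,w)\one_{y+\ve Z}\|_2^2\ge\|X_k(H_0^y,w_0)\one_Z\|_2^2,
\]
and the same holds for $Y_k$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: resolvents.} Fix $\lambda\ge1+\|V-\Lambda\|_\infty$ and $g\in L^2$. Put
\[
u_\ve=(H_\ve^y+\lambda)^{-1}g,\qquad U_\ve=\big((-i\nabla+A_\ve)u_\ve,\ (\lambda+V(y+\ve z)-\Lambda)^{1/2}u_\ve\big),
\]
both extended by zero. Then $\|U_\ve\|^2=\langle u_\ve,g\rangle\le\|g\|^2$. Along a subsequence, $u_\ve$ and $U_\ve$ converge weakly. The limits $u$ and $U$ vanish outside $D$, and in $D$ they are related as above, with $\ve=0$.

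We pass to the limit in the weak equation, using test functions in $C_c^\infty(\R^3)$. Their restrictions to $D$ are a form core for $H_0^y$, so $u=(H_0^y+\lambda)^{-1}g$. Then $\|U_\ve\|^2\to\langle u,g\rangle=\|U\|^2$, and the convergence is strong. Thus the resolvents converge strongly. It follows that $F(H_\ve^y)\to F(H_0^y)$ strongly for $F\in C_c^\infty(\R)$. This also holds for $F=\one_{(-\infty,0)}$, since $0$ is not an eigenvalue of $H_0^y$.

\emph{Step 2: proof of (a).} Let $P_\ve=\one_{(-\infty,0)}(H_\ve^y)$, let $O$ be a ball with closure in $D$, and let $v\in\C^q$. Let $(\phi_n)$ be an orthonormal eigenbasis of the Neumann Laplacian on $O$, with eigenvalues $\lambda_n\to\infty$. Then
\[
\int_O\big\langle v,\ve^3\varrho_h(y+\ve z)v\big\rangle\,dz=\sum_n\|P_\ve(\phi_nv)\|^2,
\]
and each term converges by Step~1. Apply \eqref{eq:ims} with a real cut-off equal to $1$ on $y+\ve O$, and use $\rho_h\le C\ve^{-3}$. This shows that the squared $H^1(O)$ norms of the rescaled eigenfunctions have a bounded sum. Hence $\sum_n\lambda_n\|P_\ve(\phi_nv)\|^2\le C$, and the series converges uniformly in $\ve$. So the integrals over $O$ converge. Since the densities are uniformly bounded and vanish outside $D_\ve$, (a) follows.

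\emph{Step 3: proof of (b).} By scaling, the quantity on the left is $\|X_k(H_\ve^y,w_\ve)\one_Z\|_2^2$. Let $u\in L^2$ have compact support and let $F\in C_c^\infty(\R)$. The functions
\[
[w_\ve,F(H_\ve^y)]u=w_\ve F(H_\ve^y)u-F(H_\ve^y)w_\ve u
\]
converge to $[w_0,F(H_0^y)]u$ in $L^2_{\rm loc}$ by Step~1. They are bounded in $L^2$ by \eqref{eq:comm}, so they converge weakly. The left factors in $X_k$ and $Y_k$ are self-adjoint and converge strongly. Hence $X_k\one_Z$ and $Y_k\one_Z$ converge in the weak operator topology, for which the Hilbert--Schmidt norm is lower semicontinuous.
\end{proof}

\section{Proof of Theorem~\ref{thm:surface}}\label{sec:surface}
Put $n_{\rm s}(x)=\sum_i\partial_\mu e(\nu(x),\Bb(x),\mu_i(x))$. By Rademacher's theorem and \eqref{eq:reg}, Lemma~\ref{lem:blow} applies at almost every boundary point.

\subsection{The density}
Let $u\ge0$ be continuous and compactly supported in a chart in which, after a rotation, $\Omega$ is given by $x_3>\gamma(x')$. Here $\gamma$ is a function on $\R^2$ with Lipschitz constant $L_0$. Write $y=(y',\gamma(y'))$ and $Z_L=(-\frac12,\frac12)^2\times(-L,L)$ with $L>L_0$. We have
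\[
\ve^{-2}\int_{\R^2}\one_{y+\ve Z_L}(x)\,dy'\le1,
\]
with equality if $|x_3-\gamma(x')|<(L-L_0)\ve$. Thus there is $c'>0$ such that, for small $\ve$ and every integrable $F\ge0$ that vanishes outside $\Omega$,
\begin{equation}\label{eq:avg}
0\le\int uF\,dx-\ve^{-2}\int_{\R^2}dy'\int_{y+\ve Z_L}uF\,dx\le\|u\|_\infty\int_{\{\dist(x,\partial\Omega)\ge c'(L-L_0)\ve\}}F\,dx .
\end{equation}
For an operator $T$ on the tangent half-space, as in Section~\ref{sec:model},
\begin{equation}\label{eq:prism}
\|T\one_{Z_L}\|_2^2\ \uparrow\ (1+|\nabla\gamma(y')|^2)^{1/2}\,\tn T^2\qquad\text{as }L\to\infty .
\end{equation}

Take $F=\ve^2\rho_h$ in \eqref{eq:avg}. First let $\ve\to0$, using Lemma~\ref{lem:blow}(a) and dominated convergence. Then let $L\to\infty$, using \eqref{eq:tight}, \eqref{eq:prism} and Proposition~\ref{pro:model}(a). We obtain
\begin{equation}\label{eq:dens-s}
\lim_{h\to0}h\int_\Omega u\,\rho_h\,dx=\int_{\partial\Omega}u\,n_{\rm s}\,d\sigma .
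\end{equation}
By a partition of unity and \eqref{eq:tight}, this holds for every bounded continuous $u$, and $n_{\rm s}$ is integrable. Since $|\mb|\le n_{\rm s}$, so is $\mb$.

\subsection{Lower bound}
Let $w\in C_c^\infty(\R^3;\C)$ and put $\ab_w=\im\bar w\nabla w$. Note that
\[
\curl\ab_w=2\,\nabla\re w\times\nabla\im w .
\]
Let $F$ be the density of the finite measure $Z\mapsto\|X_k(H_h,w)\one_Z\|_2^2+\|Y_k(H_h,w)\one_Z\|_2^2$. By \eqref{eq:trunc}, $G_h(w)\ge\int F\,dx$.

Choose finitely many functions $u$ as above whose sum is at most $1$ and equals $1$ on $\partial\Omega$. Apply the first inequality in \eqref{eq:avg} to each of them. Now let $\ve\to0$, then $L\to\infty$, then $k\to\infty$, using Fatou's lemma each time. Lemma~\ref{lem:blow}(b), \eqref{eq:prism} and Proposition~\ref{pro:model}(a) give
\[
\liminf_{h\to0}G_h(w)\ge\int_{\partial\Omega}\big(n_{\rm s}|\nabla w|^2-\mb\cdot\curl\ab_w\big)\,d\sigma .
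\]
By \eqref{eq:dens-s}, the first term in the definition of $G_h(w)$ converges to the first term on the right. Hence
\begin{equation}\label{eq:lower}
\liminf_{h\to0}J_h(\ab_w)\ge-\int_{\partial\Omega}\mb\cdot\curl\ab_w\,d\sigma .
\end{equation}

\subsection{Upper bound and conclusion}
Since $\ab_{\bar w}=-\ab_w$, inequality \eqref{eq:lower} applied to $\bar w$ is the matching upper bound. This proves the theorem for the fields $\ab_w$.

For a general $\ab$, choose real functions $v_j\in C_c^\infty(\R^3)$ equal to $x_j$ near $\supp\ab$, and put $w_j=a_j+iv_j$. Then
\begin{equation}\label{eq:decomp}
\ab=\sum_{j=1}^3a_j\nabla v_j=\frac12\sum_{j=1}^3\big(\ab_{w_j}+\nabla(a_jv_j)\big).
\end{equation}
Gradients contribute to neither side of the asserted formula. \qed

\subsection{Proof of Corollary~\ref{cor:edge}}
Let $\nu$ be the normal of a face $F$. For $B$ near $\Bb$,
\[
e(\nu,B,\Lambda_2)-e(\nu,B,\Lambda_1)=\frac{\Lambda_2-\Lambda_1}{2\pi}\,N_F\,|B\cdot\nu| .
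\]
The gradient of $|B\cdot\nu|$ is the unit normal that orients $F$ as in the statement. The corollary follows from Theorem~\ref{thm:surface} and Stokes' theorem. \qed

\section{Proof of Theorem~\ref{thm:bulk}}\label{sec:bulk}

\subsection{The defect current}
Put $n_{\rm b}(x)=\sum_i\partial_\mu p(\Bb(x),\mu_i(x))$. This function is bounded and vanishes outside $K$. If $Q$ is the unit cube, then
\begin{equation}\label{eq:avg3}
\int_{\R^3}F\,dx=\ve^{-3}\int_{\R^3}dy\int_{y+\ve Q}F\,dx .
\end{equation}
Combine this with Lemma~\ref{lem:blow}(a), Proposition~\ref{pro:model}(b) and dominated convergence. For every continuous, compactly supported matrix function $U$, we get
\begin{equation}\label{eq:dens-b}
\lim_{h\to0}\ve^3\int_\Omega\tr(U\varrho_h)\,dx=\int_\Omega\tr\big(U\,\partial_\mu p(\Bb,\Lambda-V)\big)\,dx .
\end{equation}
In the same way, \eqref{eq:trunc}, \eqref{eq:avg3}, Lemma~\ref{lem:blow}(b) and Fatou's lemma, first in $\ve$ and then in $k$, give
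\begin{equation}\label{eq:lower3}
\liminf_{h\to0}\ve\,G_h(w)\ge\int_\Omega\Big(n_{\rm b}|\nabla w|^2-n_{\rm b}\frac{|\Bb\cdot\nabla w|^2}{|\Bb|^2}-\Mb\cdot\curl\ab_w\Big)dx .
\end{equation}

Since $G_h(w)\ge0$ and $G_h(\bar w)\ge0$, Lemma~\ref{lem:apriori} implies $|\ve J_h(\ab_w)|\le C\|\nabla w\|^2_{L^2}$. By \eqref{eq:decomp} and homogeneity, $|\ve J_h(\ab)|\le C\|\ab\|_{H^1}$ for all $\ab$ supported in a fixed ball. This is the first assertion of the theorem.

Consider a sequence $h\to0$ along which $\ve J_h$ converges weakly, and define the defect
\[
T(\ab)=\lim\ve J_h(\ab)+\int_\Omega\Mb\cdot\curl\ab\,dx .
\]
Then $T(\nabla v)=0$. Apply \eqref{eq:dens-b} and \eqref{eq:lower3} to both $w$ and $\bar w$. With $C_0=\sup n_{\rm b}|\Bb|^{-2}$, this gives
\[
|T(\ab_w)|\le C_0\int_K|\Bb\cdot\nabla w|^2\,dx .
\]
Take $w=\chi e^{i\lambda S}$, where $\chi\in C_c^\infty(\R^3)$ is real and $S$ is real and smooth near $\supp\chi$. Optimizing over $\lambda>0$, we arrive at
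\begin{equation}\label{eq:defect}
|T(\chi^2\nabla S)|\le2C_0\,\|\Bb\cdot\nabla\chi\|_{L^2(K)}\,\|\chi\,\Bb\cdot\nabla S\|_{L^2(K)} .
\end{equation}
Every real test function $f$ on an open set is a difference of squares of test functions on that set, since $4f=(f+\chi)^2-(f-\chi)^2$ if $\chi=1$ on $\supp f$. So \eqref{eq:defect} shows in particular that $\supp T\subset K$.

\subsection{Flow boxes}
By a \emph{flow box of length} $2\ell$ we mean an open set $O\subset\R^3$ with smooth coordinates $(y,\tau)\in\Sigma\times(-\ell,\ell)$, where $\Sigma$ is a disc, in which $\Bb\cdot\nabla=\partial_\tau$. Since $\operatorname{div}\Bb=0$, the volume element has the form $dx=\omega(y)\,dy\,d\tau$. Every compact injective arc of a field line lies in a flow box, obtained by transporting a small transversal disc.

\begin{lem}\label{lem:box}
In a flow box of length $2\ell$ we have $T=\psi\Bb$, where $\psi$ is a function of $y$ alone and $|\psi|\le\pi C_0/\ell$ almost everywhere.
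\end{lem}

\begin{proof}
Taking $S=y_j$ in \eqref{eq:defect} gives $T(f\nabla y_j)=0$ for $j=1,2$ and all $f\in C_c^\infty(O)$. A test field in $O$ can be written $\ab=f_1\nabla y_1+f_2\nabla y_2+(\ab\cdot\Bb)\nabla\tau$. Hence $T(\ab)=T((\ab\cdot\Bb)\nabla\tau)$.

For $\ab=\nabla v$ this reads $T((\partial_\tau v)\nabla\tau)=0$. There is therefore a distribution $\Psi$ on $\Sigma$ such that
\[
T(f\nabla\tau)=\Psi\Big(\int f\,d\tau\Big),\qquad f\in C_c^\infty(O).
\]
Now take $S=\tau$ and $\chi=\eta(y)\chi_0(\tau)$ in \eqref{eq:defect}. The infimum of $\|\chi_0'\|/\|\chi_0\|$ over $C_c^\infty(-\ell,\ell)$ is $\pi/(2\ell)$, so
\[
|\Psi(\eta^2)|\le\frac{\pi C_0}\ell\int_\Sigma\eta^2\,\omega\,dy .
\]
A non-negative test function $f$ is the limit, as $\delta\downarrow0$, of the squares $(\eta\sqrt{f+\delta})^2$ with $\eta=1$ on $\supp f$. The two distributions $(\pi C_0/\ell)\,\omega\pm\Psi$ are therefore non-negative. This means that $\Psi=\psi\omega$ with $|\psi|\le\pi C_0/\ell$.
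\end{proof}

Cover $K$ by finitely many flow boxes. By Lemma~\ref{lem:box}, $T=\psi\Bb$ on $\R^3$, where $\psi$ is bounded, is supported in $K$, and satisfies $\Bb\cdot\nabla\psi=0$.

Let $x\in K\setminus\Gamma$. Suppose first that the field line through $x$ leaves $K$. Then there is a flow box which contains $x$ and has a whole cross-section outside $K$, so $\psi=0$ near $x$. Otherwise the field line stays in $K$ for all times and is not closed. In that case $x$ lies in flow boxes of every length.

In both cases, for each $\ell$, the point $x$ has a neighbourhood in which $|\psi|\le\pi C_0/\ell$ almost everywhere. Countably many such neighbourhoods cover $K\setminus\Gamma$. Letting $\ell\to\infty$ through the integers, we conclude that $\psi=0$ almost everywhere outside $\Gamma$. This proves Theorem~\ref{thm:bulk}. \qed

\subsection{Proof of Corollary~\ref{cor:pauli}}
Put $\mu=\Lambda-W$. The matrix $\Lambda-V$ has the eigenvalue $\mu\mp|\Bb|$ on the eigenspace where $\sg\cdot\Bb=\pm|\Bb|$. Hence $K=\{x\in\overline\Omega:W(x)\le\Lambda\}$, and \eqref{eq:bulk} applies. By \eqref{eq:dens-b} with $U=\sg\cdot\curl\ab$, the spin term converges to
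\[
-\int_\Omega\big(\partial_\mu p(\Bb,\mu+|\Bb|)-\partial_\mu p(\Bb,\mu-|\Bb|)\big)\frac{\Bb}{|\Bb|}\cdot\curl\ab\,dx .
\]
By the chain rule, this equals $-\int_\Omega(\nabla_Bp^{\rm P}-\Mb)\cdot\curl\ab\,dx$. Adding \eqref{eq:bulk} gives the corollary. \qed

\section{Proof of Theorem~\ref{thm:example}}\label{sec:example}
Each flux tube in this example behaves like a one-dimensional ring with a persistent current \cite{BIL}. The potential is chosen so that all the rings are in phase. We have $\Bb=e_\phi$ and $\curl\ab=2e_3$. Since $\Mb$ is parallel to $\Bb$, it follows that $\Mb\cdot\curl\ab=0$.

\subsection{Separation of variables}
Let $\mathbb D$ be the disc $\{(r-2)^2+x_3^2<1\}$, on which $1<r<3$. Let $S_h$ be the operator in $L^2(\mathbb D,r\,dr\,dx_3)$ with quadratic form
\[
h^{-1}\int_{\mathbb D}\big(|h\partial_ru|^2+|(-ih\partial_3-r)u|^2\big)\,r\,dr\,dx_3,\qquad u\in H^1(\mathbb D).
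\]
On functions $e^{im\phi}u(r,x_3)$, the operator $H_h$ acts as
\[
S_h-1+(k_m^2-1)r^{-2},\qquad k_m=\ve\Big(m+\frac1{4h}\Big).
\]
Let $N_h(k)$ be the number of negative eigenvalues of $S_h-1+(k^2-1)r^{-2}$. This function is even, is non-increasing in $|k|$, and vanishes for $k^2\ge10$. Since $\ab\cdot(-ih\nabla+\Ab)=-ih\partial_\phi+\frac14$, we have
\begin{equation}\label{eq:sectors}
\ve J_h(\ab)=2h\sum_{m\in\mathbb Z}k_mN_h(k_m).
\end{equation}

\subsection{Counting eigenvalues on the cross-section}
Let $n_h(\lambda)$ be the number of eigenvalues of $S_h$ below $\lambda$.

\begin{lem}\label{lem:count}
For every $c>0$, as $h\to0$,
\[
h\,n_h(1-c\ve)\to0,\qquad h\,n_h(1+c\ve)\to\tfrac12,\qquad h\,n_h(2)\to\tfrac12 .
\]
\end{lem}

\begin{proof}
Let $S_h^N$ and $S_h^D$ be the Neumann and Dirichlet operators defined like $S_h$, but without the weight $r$. On $H_0^1(\mathbb D)$, the substitution $u\mapsto r^{1/2}u$ turns the form of $S_h$ into that of $S_h^D-h/(4r^2)$. We have $S_h^D\ge1$. By the magnetic Weyl law \cite{CdV,De}, the operator $S_h^D$ has $(1+o(1))|\mathbb D|/(2\pi h)=(\frac12+o(1))/h$ eigenvalues below $5/2$.

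For the upper bounds, use the IMS formula to separate a collar $\mathcal C$ of width $h^{1/8}$ along $\partial\mathbb D$ from the interior. The localization error is $O(h^{3/4})=o(\ve)$. By the preceding paragraph, the interior piece contributes no eigenvalue to $n_h(1-c\ve)$, and at most $(\frac12+o(1))/h$ eigenvalues to $n_h(2)$.

To treat the collar, consider a space of functions supported in $\mathcal C$ on which $S_h\le3$. On this space $S_h^N\le9$. By Jensen's inequality, the diamagnetic inequality and the Neumann heat kernel bound, its dimension is at most
\[
e^9\Tr\big(\one_{\mathcal C}\,e^{-S_h^N}\one_{\mathcal C}\big)\le Ch^{-1}|\mathcal C|=o(h^{-1}).
\]
Thus $h\,n_h(1-c\ve)\to0$ and $\limsup h\,n_h(2)\le\frac12$.

For the lower bound, fix $0<\delta<1/2$ and let $s$ be the distance to the centre of $\mathbb D$. The lowest Landau level in the plane has a basis $(u_j)_{j\ge0}$ of functions with distinct angular momenta, such that $|u_j|^2=s^{2j}e^{-s^2/2h}$. For small $h$ and $j\le(1-2\delta)/(2h)$, Chebyshev's inequality shows that at least half of the mass of $u_j$ lies in $\{s^2\le1-\delta\}$.

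Multiply these functions by a radial cut-off in $C_c^\infty(\mathbb D)$ which equals $1$ on that set. The products are orthogonal both in $L^2$ and for the form of $S_h^D$. By the IMS formula their Rayleigh quotients are at most $1+C_\delta h$. Hence $\liminf h\,n_h(1+c\ve)\ge\frac12-\delta$.
\end{proof}

\subsection{Conclusion}
Let $h=\ell^{-2}$, so that $\ve=1/\ell$. If $\ell$ is even, the $k_m$ run through $\ve\mathbb Z$, and the sum \eqref{eq:sectors} vanishes by symmetry.

If $\ell$ is odd, the $k_m$ run through $\ve(\mathbb Z+\frac14)$. These are the numbers $(-1)^n\kappa_n$ with $\kappa_n=\ve(2n+1)/4$ and $n\ge0$. Their partial sums are
\[
s_n=\sum_{j\le n}(-1)^j\kappa_j=(-1)^n\ve\,\frac{n+1}4 .
\]
Put $d_n=hN_h(\kappa_n)$. Summation by parts in \eqref{eq:sectors} gives
\begin{equation}\label{eq:abel}
\ve J_h(\ab)=2\sum_{n\ge0}s_n(d_n-d_{n+1}).
\end{equation}
The differences $d_n-d_{n+1}$ are non-negative, and $s_n$ is uniformly bounded on the set of $n$ for which they are not zero.

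We have $\kappa_{2\ell-1}=1-\ve/4$ and $\kappa_{2\ell}=1+\ve/4$. Since $\frac19<r^{-2}<1$, the min-max principle gives
\[
h\,n_h(1+\ve/36)\le d_{2\ell-1}\le d_0\le h\,n_h(2),\qquad d_{2\ell}\le h\,n_h(1-\ve/36).
\]
By Lemma~\ref{lem:count}, $d_{2\ell-1}-d_{2\ell}\to\frac12$, and the sum of all the other differences tends to $0$. As $s_{2\ell-1}=-\frac12$, formula \eqref{eq:abel} shows that $\ve J_h(\ab)\to-\frac12$. \qed

\begin{thebibliography}{99}
\bibitem{Bo} D. Bohm, Note on a theorem of Bloch concerning possible causes of superconductivity, \emph{Phys. Rev.} 75 (1949), 502--504.
\bibitem{BDPR} V. Bonnaillie-No\"el, M. Dauge, N. Popoff, N. Raymond, Discrete spectrum of a model Schr\"odinger operator on the half-plane with Neumann conditions, \emph{Z. Angew. Math. Phys.} 63 (2012), 203--231.
\bibitem{BIL} M. B\"uttiker, Y. Imry, R. Landauer, Josephson behavior in small normal one-dimensional rings, \emph{Phys. Lett. A} 96 (1983), 365--367.
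\bibitem{CTVR} D. Ceresoli, T. Thonhauser, D. Vanderbilt, R. Resta, Orbital magnetization in crystalline solids: multi-band insulators, Chern insulators, and metals, \emph{Phys. Rev. B} 74 (2006), 024408.
\bibitem{CdV} Y. Colin de Verdi\`ere, L'asymptotique de Weyl pour les bouteilles magn\'etiques, \emph{Comm. Math. Phys.} 105 (1986), 327--335.
\bibitem{CMT} H. D. Cornean, M. Moscolari, S. Teufel, From orbital magnetism to bulk-edge correspondence, arXiv:2107.13456.
\bibitem{Da} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
\bibitem{De} J.-P. Demailly, Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie, \emph{Ann. Inst. Fourier} 35 (1985), 189--229.
\bibitem{DG} J. J. Duistermaat, V. Guillemin, The spectrum of positive elliptic operators and periodic bicharacteristics, \emph{Invent. Math.} 29 (1975), 39--79.
\bibitem{ES} L. Erd\H os, J. P. Solovej, Semiclassical eigenvalue estimates for the Pauli operator with strong non-homogeneous magnetic fields II, \emph{Comm. Math. Phys.} 188 (1997), 599--656.
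\bibitem{F1} S. Fournais, Semiclassics of the quantum current, \emph{Comm. Partial Differential Equations} 23 (1998), 601--628.
\bibitem{F2} S. Fournais, On the semiclassical asymptotics of the current and magnetic moment of a non-interacting electron gas at zero temperature in a strong constant magnetic field, \emph{Ann. Henri Poincar\'e} 2 (2001), 1189--1212.
\bibitem{F3} S. Fournais, Semiclassics of the quantum current in very strong magnetic fields, \emph{Ann. Inst. Fourier} 52 (2002), 1901--1945.
\bibitem{F4} S. Fournais, Spectral confinement and current for atoms in strong magnetic fields, arXiv:math-ph/0608058.
\bibitem{FH} S. Fournais, B. Helffer, \emph{Spectral Methods in Surface Superconductivity}, Birkh\"auser, 2010.
\bibitem{FK} S. Fournais, A. Kachmar, On the energy of bound states for magnetic Schr\"odinger operators, \emph{J. London Math. Soc.} 80 (2009), 233--255.
\bibitem{HS} D. Hundertmark, B. Simon, A diamagnetic inequality for semigroup differences, \emph{J. Reine Angew. Math.} 571 (2004), 107--130.
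\bibitem{Ku} H. Kunz, Surface orbital magnetism, \emph{J. Stat. Phys.} 76 (1994), 183--207.
\bibitem{LSY} E. H. Lieb, J. P. Solovej, J. Yngvason, Asymptotics of heavy atoms in high magnetic fields II. Semiclassical regions, \emph{Comm. Math. Phys.} 161 (1994), 77--124.
\bibitem{MMP} N. Macris, Ph. A. Martin, J. V. Pul\'e, Diamagnetic currents, \emph{Comm. Math. Phys.} 117 (1988), 215--241.
\bibitem{Na} M. Nasrallah, Energy of surface states for 3D magnetic Schr\"odinger operators, arXiv preprint, September 2014.
\bibitem{Ne} S. Negra, Estimation semi-classique du courant quantique en pr\'esence d'un grand champ magn\'etique variable, \emph{C. R. Math. Acad. Sci. Paris} 347 (2009), 835--839.
\bibitem{Re} R. Resta, Geometrical meaning of the Drude weight and its relationship to orbital magnetization, arXiv:1703.00712.
\bibitem{Sob} A. V. Sobolev, Quasi-classical asymptotics for the Pauli operator, \emph{Comm. Math. Phys.} 194 (1998), 109--134.
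\bibitem{SV} I. Souza, D. Vanderbilt, Dichroic $f$-sum rule and the orbital magnetization of crystals, \emph{Phys. Rev. B} 77 (2008), 054438.
\end{thebibliography}
\end{document}
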